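\documentclass[journal]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GGL}{\mathrm{\Gamma L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\AutO}{\mathrm{Aut0}}
\newcommand{\AutS}{\mathrm{AutS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{\bf Nonbinary Preparata codes and\\ completely regular parts of perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\boldmath
Let $p$ be a power of $2$, and let $N=p^k$. For even $k$, the generalized Kasami codes and unions of their cosets are $p$-ary completely regular codes with intersection array $\{N-1,N-\mu,1;1,\mu,N-1\}$, where $\mu$ is a multiple of $\sqrt N$. Codes of the same length are constructed here for every positive multiple $\mu<N$ of $p$, by partitioning the $p$-ary Hamming code into translates of a $p$-ary analogue of the Preparata code. The value $\mu=p$ is the least possible, and additive codes cannot go below $\sqrt N$. A second construction works when $k\ge3$ is odd and $p$ is a square. Together they determine all Hamming graphs of degree $N-1$ over finite fields that contain a code with an array of this form. The conjecture of Shi, Krotov, and Sol\'e on the automorphism groups of the generalized Kasami codes is also proved.
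\end{abstract}

\section{Introduction}\label{s:intro}

Completely regular codes generalize perfect codes and are closely tied to designs and distance-regular graphs; see \cite[Ch.~11]{BCN} and the survey \cite{BRZ:CR}. When the covering radius exceeds $1$, few parameter sets are known that cannot be realized by linear codes \cite{GorKro}.

This paper is about completely regular codes in the Hamming graph $H(n,p)$ with intersection array
\begin{equation}\label{eq:I}
I_\mu=\{N-1,\,N-\mu,\,1;\ 1,\,\mu,\,N-1\},
\end{equation}
where $N=1+n(p-1)$. Such a code is a part, of relative size $\mu/N$, of a perfect code; in particular, $N=p^k$ for some $k$.

For $p=2$ and even $k$, the Kasami codes of type~2 have $\mu=\sqrt N$, and Borges, Rif\`a, and Zinoviev \cite{BRZ:2015} found linear supercodes for the larger powers of $2$. The nonlinear Preparata codes \cite{Prep,SZZ} have $\mu=2$, and their translates partition the Hamming code \cite{ZZS,BvLW}. For every power $p$ of $2$ and every even $k$, Shi, Krotov, and Sol\'e \cite{SKS} constructed the generalized Kasami codes, with $\mu=\sqrt N$. By merging cosets they obtained all multiples of $\sqrt N$. For $p>2$, we know of no earlier code with $\mu<\sqrt N$.

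Our main result is that, for the alphabets and lengths of \cite{SKS}, \emph{every multiple of $p$ from $p$ to $N-p$ occurs as $\mu$}. So the least known value drops from $p^{k/2}$ to $p$, and this is optimal. For $p\ge4$ and $k\ge4$, the codes with $\mu=p$ have minimum distance $4$, and no additive code has the same parameters. We also construct codes with odd $k$, for all multiples $\mu$ of $\sqrt{pN}$, whenever $p$ is an even square. It follows that some array \eqref{eq:I} occurs in $H(n,p)$ if and only if $p$ is even, $N=p^k$ with $k\ge 2$, and $N$ is a square. Finally, we prove the conjecture on automorphism groups made in \cite[Remark~3]{SKS}.

The first construction is modeled on the description of the binary Preparata codes by Baker, van Lint, and Wilson \cite{BvLW}. Two related objects were already known over all fields of even order. These are the nonlinear sets of alternating forms of Delsarte and Goethals \cite{DG}, and the distance-regular \emph{graphs} with array $I_p$ of de Caen and Fon-Der-Flaass \cite{dCF}, which extend those of \cite{dCMM}. Our contribution is to realize the array by a \emph{code} in $H(n,p)$; the proof does not depend on these works. The second construction needs a line spread that is totally isotropic for a $(k-1)$-dimensional space of symplectic forms. Line spreads for a single symplectic form in characteristic $2$ are studied in the recent preprint \cite{BCMP}.

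Section~\ref{s:def} fixes the notation. Section~\ref{s:parts} contains a criterion for complete regularity and the necessary conditions. The codes for even and odd $k$ are constructed in Sections~\ref{s:even} and~\ref{s:odd}, and the existence results are collected in Theorem~\ref{th:all}. Section~\ref{s:aut} deals with the automorphism groups, and Section~\ref{s:concl} states what remains open.

\section{Definitions and notation}\label{s:def}

\subsection{Graphs and codes}

Throughout, $p$ is a prime power and $N=1+n(p-1)$. The \emph{Hamming graph} $H(n,p)$ has vertex set $\F_p^n$, and its edges join words that differ in exactly one coordinate. A \emph{ball} consists of a vertex and its $N-1$ neighbors. A code is \emph{perfect} if it meets every ball in exactly one vertex, and \emph{additive} if it is a subgroup of $\F_p^n$.

For a code $C$, let $C^{(i)}$ be the set of vertices at distance $i$ from $C$. The largest $i$ with $C^{(i)}\ne\emptyset$ is the \emph{covering radius} $\rho$. The code is \emph{completely regular} with \emph{intersection array} $\{b_0,\ldots,b_{\rho-1};c_1,\ldots,c_\rho\}$ if every vertex of $C^{(i)}$ has $b_i$ neighbors in $C^{(i+1)}$ and $c_i$ neighbors in $C^{(i-1)}$. A completely regular code in $H(n,p)$ with the array \eqref{eq:I}, where $0<\mu<N$, is called an \emph{$I_\mu$-code}. We write $\M(n,p)$ for the set of all $\mu$ such that $H(n,p)$ contains an $I_\mu$-code.

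\subsection{Characters}

The indicator function of a set $C$ is denoted by $\one_C$. For a function $f$ on $\F_p^n$, let $(Sf)(\bar v)$ be the sum of $f$ over the ball centered at $\bar v$. Thus $P$ is perfect if and only if $S\one_P=1$.

The \emph{weight} of a character $\chi$ of the additive group $\F_p^n$ is the number of coordinates on which it is nontrivial. If $\chi$ has weight $w$, then
\begin{equation}\label{eq:eig}
S\chi=\lambda(\chi)\chi,\qquad
\lambda(\chi)=\sum_{\mathrm{wt}(\bar e)\le1}\chi(\bar e)=N-pw.
\end{equation}
The characters form an orthogonal basis of the space of functions. The trace from $\F_a$ to a subfield $\F_b$ is denoted by $\Tr_{a/b}$.

\subsection{Spreads and perfect codes}\label{ss:spread}

Let $p$ be even, and let $V$ be a vector space over $\F_2$ of size $N=p^k$. A \emph{spread} is a family $V_1,\ldots,V_n$ of subgroups of order $p$ such that every nonzero element of $V$ lies in exactly one of them. Given a spread, we identify each $V_t$ with the additive group of $\F_p$, and hence $\F_p^n$ with $V_1\times\cdots\times V_n$.

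For $y\in V_t$, let $\bar e_y$ be the word with $y$ in coordinate $t$ and zeros elsewhere. Then $y\mapsto\bar e_y$ is a bijection from $V$ onto the set of words of weight at most $1$. Put
$$\sigma(\bar c)=\sum_{t=1}^n c_t\in V .$$
Since $\sigma(\bar e_y)=y$, the code $P=\ker\sigma$ is perfect. If $V$ is a vector space over $\F_p$ and the $V_t$ are its one-dimensional subspaces, we take the identifications to be $\F_p$-linear, and $P$ is the Hamming code.

If a map $g$ from $V$ to an abelian group is additive on each $V_t$, we put
$$\hat g(\bar c)=\sum_{t=1}^n g(c_t).$$
The map $\hat g$ is additive, and $\hat g(\bar e_y)=g(y)$.

\section{Completely regular parts of a perfect code}\label{s:parts}

\begin{lemma}\label{l:crit}
Let $0<\mu<N$. A set $C$ is an $I_\mu$-code if and only if it lies in a perfect code $P$ such that
\begin{equation}\label{eq:crit}
(S^2\one_C)(\bar v)=\mu\qquad\text{for all }\bar v\notin P .
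\end{equation}
In this case $P=C\cup C^{(3)}$, and $C^{(3)}$ is an $I_{N-\mu}$-code.
\end{lemma}

\begin{proof}
Let $C$ be an $I_\mu$-code. From $b_0=c_3=N-1$ and $c_1=b_2=1$ we see that $P=C\cup C^{(3)}$ is perfect. So $S\one_C$ is the indicator of $C\cup C^{(1)}$. Hence $S^2\one_C$ equals $N-b_1=\mu$ on $C^{(1)}$, and $c_2=\mu$ on $C^{(2)}$.

Conversely, assume \eqref{eq:crit}, and put $D=P\setminus C$. As $S^2\one_P=N$, we have $S^2\one_D=N-\mu$ outside $P$. In particular, $C$ and $D$ are nonempty. The sets $C$, $C^{(1)}$, $D^{(1)}$, $D$ partition the vertex set. All neighbors of a vertex of $C$ lie in $C^{(1)}$. A vertex $\bar v\in C^{(1)}$ has one neighbor in $C$, none in $D$, and $(S^2\one_D)(\bar v)=N-\mu$ in $D^{(1)}$. The same holds with $C$ and $D$ interchanged and $\mu$ in place of $N-\mu$. So $D^{(1)}=C^{(2)}$ and $D=C^{(3)}$, and the codes $C$ and $D$ have the arrays $I_\mu$ and $I_{N-\mu}$.
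\end{proof}

Both constructions use the criterion in the following form.

\begin{lemma}\label{l:bal}
In the setting of Section~\ref{ss:spread}, let $F$ be a map from $P$ to a set $A$. Assume that for every $\bar v\notin P$ the map
\begin{equation}\label{eq:bal}
V\to A,\qquad y\mapsto F(\bar v+\bar e_y+\bar e_{y+\sigma(\bar v)})
\end{equation}
takes each value of $A$ exactly $N/|A|$ times. Then, for every nonempty proper subset $T$ of $A$, the set $F^{-1}(T)$ is an $I_\mu$-code with $\mu=|T|N/|A|$.
\end{lemma}

\begin{proof}
Let $C=F^{-1}(T)$. The value $(S^2\one_C)(\bar v)$ is the number of pairs $(y,y')\in V^2$ with $\bar v+\bar e_y+\bar e_{y'}\in C$. This word lies in $P$ exactly when $y'=y+\sigma(\bar v)$. So \eqref{eq:crit} holds.
\end{proof}

\subsection{Necessary conditions}

\begin{proposition}\label{p:nec}
Let $C$ be an $I_\mu$-code in $H(n,p)$. Then
\begin{itemize}
\item[\rm(i)] $\mu$ is even and $p\le\mu\le N-p$; moreover, $\mu=p$ if and only if distinct codewords are at distance at least $4$;
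\item[\rm(ii)] $p$ is even, $N=p^k$ with $k\ge2$, and $N$ is a square;
\item[\rm(iii)] if $k=2$, then $p$ divides $\mu$;
\item[\rm(iv)] if $C$ is additive, then $\mu$ is a power of $2$ and $\mu\ge\sqrt N$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P=C\cup C^{(3)}$.

(i) Two balls share $p$ vertices if their centers are adjacent, and $2$ vertices if the centers are at distance $2$. Let $\beta(\bar v)$ be the number of codewords at distance $2$ from $\bar v$. By \eqref{eq:crit},
$$
\mu=\begin{cases}
p+2\beta(\bar v)&\text{for }\bar v\in C^{(1)},\\
2\beta(\bar v)&\text{for }\bar v\in C^{(2)}.
\end{cases}
$$
So $\mu$ is even and $\mu\ge p$. Equality means that $\beta$ vanishes on $C^{(1)}$, that is, no two codewords are at distance $3$. The same argument for $C^{(3)}$ shows that $N-\mu$ is even and at least $p$.

(ii) We have just seen that $N$ is even, so $p$ is even. As $N|P|=p^n$, the number $N$ is a power of $2$. It is a power $p^k$ of $p$ because $p-1$ divides $N-1$. The covering radius is $3$, so $n\ge3$ and $k\ge2$. Put
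$$f=N\one_C-\mu\one_P .$$
The function $S^2\one_C$ equals $N$ on $C$, $0$ on $C^{(3)}$, and $\mu$ elsewhere. Hence
\begin{equation}\label{eq:f}
S^2f=N(S^2\one_C-\mu)=Nf .
\end{equation}
Since $f\ne0$ and the eigenvalues \eqref{eq:eig} are integers, $N$ is a square.

(iii) Here $n=p+1$ and $N=p^2$. We have
$$\one_C=\frac{\mu}{N^2}+\frac{\mu}{N}\Big(\one_P-\frac1N\Big)+\frac fN .$$
The second summand is annihilated by $S$, so it is a combination of characters of weight $p$. By \eqref{eq:f}, the third is a combination of characters of weight $p\pm1$. Each of these characters is trivial on at most two coordinates, and so sums to zero over $\F_p^3\times\{0\}^{n-3}$. This set therefore contains exactly $p^3\mu/N^2=\mu/p$ codewords.

(iv) We follow Nyberg's argument for vectorial bent functions \cite{Nyberg}. If $\bar c,\bar d\in P$, then $\bar d+C\subset P$, so the distance from $\bar c$ to $\bar d+C$ is $0$ or at least $3$. Hence $\bar c+\bar d\in P$, and $P$ is additive. By \eqref{eq:f}, $f$ is orthogonal to the constants, which gives $|P|/|C|=N/\mu$. So $\mu$ is a power of $2$.

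In the elementary abelian group of characters trivial on $C$, choose a complement $X$ to the subgroup of those trivial on $P$. Its order $N/\mu$ is even. Every nontrivial $\chi\in X$ occurs in $f$ with a nonzero coefficient, so $\lambda(\chi)=\pm\sqrt N$. The trivial character has $\lambda=N$. Thus $\sum_{\chi\in X}\lambda(\chi)$ is an odd multiple of $\sqrt N$. By \eqref{eq:eig} this sum is divisible by $|X|$, because $\sum_{\chi\in X}\chi(\bar e)\in\{0,|X|\}$ for every $\bar e$. Therefore $N/\mu\le\sqrt N$.
\end{proof}

\section{Nonbinary Preparata codes}\label{s:even}

Let $p$ be a power of $2$, and let $k\ge2$ be even. Put
$$W=\F_{p^{k-1}},\qquad V=W\times\F_p,$$
and take the spread of one-dimensional $\F_p$-subspaces of $V$. So $P$ is the Hamming code of length $n=\frac{p^k-1}{p-1}$. Define maps from $V$ to $W$ by
$$\varphi(x,i)=x^{p+1},\qquad \psi(x,i)=ix .$$
Both satisfy $g(\lambda y)=\lambda^2g(y)$ for $\lambda\in\F_p$, so both are additive on each $V_t$. Define $F:P\to W$ by
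\begin{equation}\label{eq:F}
F(\bar c)=\hat\varphi(\bar c)+\hat\psi(\bar c)^{p+1},
\end{equation}
and let $R_k^p=F^{-1}(0)$. Explicitly, if $(x_t,i_t)$ spans $V_t$, then $R_k^p$ consists of the words $(z_1,\ldots,z_n)\in\F_p^n$ with
\begin{gather*}
\sum_t z_tx_t=0,\qquad \sum_t z_ti_t=0,\\
\sum_t z_t^2x_t^{p+1}=\Big(\sum_t z_t^2i_tx_t\Big)^{p+1}.
\end{gather*}

\begin{theorem}\label{th:even}
The sets $F^{-1}(a)$, $a\in W$, are translates of $R_k^p$ that partition the Hamming code $P$. For $1\le l<p^{k-1}$, the union of any $l$ of them is a completely regular code with intersection array
$$\{p^k-1,\ p^k-lp,\ 1;\ 1,\ lp,\ p^k-1\}.$$
\end{theorem}

\begin{proof}
For $x,u\in W$ put $[x,u]=x^pu+xu^p$. This map is $\F_p$-bilinear and alternating, and
\begin{equation}\label{eq:pol}
(x+u)^{p+1}=x^{p+1}+[x,u]+u^{p+1}.
\end{equation}
As $k-1$ is odd, $p^{k-1}-1\equiv-2\pmod{p+1}$. So the odd number $p+1$ is coprime to $|W|-1$, and $x\mapsto x^{p+1}$ permutes $W$.

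We check the hypothesis of Lemma~\ref{l:bal}. Let $\sigma(\bar v)=(u,j)\ne(0,0)$, and put $w=\hat\psi(\bar v)+ju$. For $\bar c=\bar v+\bar e_{(x,i)}+\bar e_{(x+u,i+j)}$ we have
\begin{align*}
\hat\varphi(\bar c)&=\hat\varphi(\bar v)+u^{p+1}+[x,u],\\
\hat\psi(\bar c)&=\hat\psi(\bar v)+ix+(i+j)(x+u)=w+iu+jx .
\end{align*}
So, up to an additive constant, the map \eqref{eq:bal} is
$$G(x,i)=[x,u]+(w+iu+jx)^{p+1}.$$
We must show that $G$ takes each value of $W$ exactly $p$ times.

(i) \emph{The case $j\ne0$.} Put $h=w+iu+jx$. Then $[h,u/j]=[w,u/j]+[x,u]$, and \eqref{eq:pol} gives
$$G(x,i)=(h+u/j)^{p+1}+[w,u/j]+(u/j)^{p+1}.$$
The last two terms are constant. For each of the $p$ values of $i$, the map $x\mapsto h$ permutes $W$, and hence so does $x\mapsto G(x,i)$.

(ii) \emph{The case $j=0$.} Now $u\ne0$. Put $z=(x+iw)/u$. By \eqref{eq:pol},
\begin{align*}
G(x,i)&=w^{p+1}+[x+iw,u]+i^2u^{p+1}\\
&=w^{p+1}+u^{p+1}(z^p+z+i^2).
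\end{align*}
The substitution $(x,i)\mapsto(z,i)$ permutes $V$, and the map $(z,i)\mapsto z^p+z+i^2$ is additive. If $z^p+z+i^2=0$, then taking the trace from $W$ to $\F_p$ gives $(k-1)i^2=0$, so $i=0$ and $z\in\F_p$. The kernel thus has order $p$, and the map is $p$-to-one onto $W$.

Lemma~\ref{l:bal} now gives the claim on the unions. It remains to see that the fibers of $F$ are translates of each other. If $k=2$, then $W=\F_p$ and $F=\hat\varphi+\hat\psi^2$ is additive, so the fibers are cosets. If $k\ge4$, fix $z\in W\setminus\F_p$, and for $u\in W$ put
$$\bar d=\bar e_{(zu,0)}+\bar e_{(u,0)}+\bar e_{(zu+u,0)}\in P .$$
Then $\hat\psi(\bar d)=0$, so $F(\bar c+\bar d)=F(\bar c)+\hat\varphi(\bar d)$ for all $\bar c\in P$. Finally, $\hat\varphi(\bar d)=(z^p+z)u^{p+1}$ ranges over $W$ together with $u$.
\end{proof}

\begin{corollary}\label{c:R}
The code $R_k^p$ has $p^{n-2k+1}$ codewords, and no $I_\mu$-code in $H(n,p)$ has a smaller value of $\mu$. If $p\ge4$, its minimum distance is $4$. If $k\ge4$, no additive code in $H(n,p)$ has the same intersection array.
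\end{corollary}

\begin{proof}
The size is $|P|/|W|$. A vertex at distance $2$ from the code is at distance $2$ from exactly $p/2$ codewords, so for $p\ge4$ the minimum distance is at most $4$. The rest follows from Proposition~\ref{p:nec}(i),(iv).
\end{proof}

\begin{remark}
For $p=2$ and $k\ge4$, we recover the Preparata code in the form of \cite{BvLW} and the partition of the Hamming code known from \cite{ZZS,BvLW}. For $k=2$, the parameters are those of \cite{SKS}. The first remaining case is $p=k=4$. It gives a quaternary code of length $85$, size $4^{78}$, and distance $4$, with array $\{255,252,1;1,4,255\}$. In $H(85,4)$ we obtain $\mu=4,8,\ldots,252$, whereas \cite{SKS} gives $\mu=16,32,\ldots,240$.
\end{remark}

\section{Codes for odd $k$}\label{s:odd}

If $k$ is odd, then $p$ must be a square by Proposition~\ref{p:nec}(ii). So let $p=r^2$ with $r$ a power of $2$, let $k\ge3$ be odd, and put $q=r^k=\sqrt N$. On $V=\F_{q^2}$ consider the norm and its polar form,
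\begin{equation}\label{eq:norm}
\begin{gathered}
\nu(x)=x^{q+1},\\
B(x,y)=\nu(x+y)+\nu(x)+\nu(y)=xy^q+x^qy .
\end{gathered}
\end{equation}
Both take values in $\F_q$, and $B$ is a nondegenerate alternating $\F_q$-bilinear form. In this section, \emph{points}, \emph{lines}, and \emph{planes} are $\F_r$-subspaces of dimension $1$, $2$, and $3$, and $\langle\cdot\rangle$ denotes the $\F_r$-span. We view lines and planes also as sets of points.

We look for a spread of lines of $V$ on which $B$ takes values in $\F_r$. It will be lifted through the norm from a partition of the points of $\F_q$. Call a set of $r+1$ points of $\F_q$ \emph{liftable} if it equals $\{\langle\nu(x)\rangle: x\in L,\ x\ne0\}$ for a line $L$ of $V$ with $B(L,L)\subset\F_r$.

\begin{lemma}\label{l:lift}
{\rm(i)} Every line of $\F_q$ is liftable.

{\rm(ii)} If $1,a,b\in\F_q$ are independent over $\F_r$ and $\Tr_{q/2}(ab)=1$, then the conic
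$$\big\{\langle as^2+st+bt^2\rangle:\ (s,t)\in\F_r^2\setminus\{(0,0)\}\big\}$$
is liftable.
\end{lemma}

\begin{proof}
(i) On $\F_q$ we have $\nu(x)=x^2$ and $B=0$. For a line $\ell$ of $\F_q$, take $L=\{x\in\F_q:x^2\in\ell\}$.

(ii) Different ratios $(s:t)$ give different points, so the conic has $r+1$ points. The polynomial $Z^2+Z+ab$ is irreducible over $\F_q$. A root $z\in\F_{q^2}$ therefore satisfies $z+z^q=1$ and $\nu(z)=ab$. Put $x=\sqrt a\in\F_q$ and $y=z/x$. Then $\nu(x)=a$, $\nu(y)=b$, and $B(x,y)=1$. So $\nu(sx+ty)=as^2+st+bt^2$, and we take $L=\langle x,y\rangle$.
\end{proof}

\begin{lemma}\label{l:part}
The points of $\F_q$ other than $\langle1\rangle$ can be partitioned into liftable sets.
\end{lemma}

\begin{proof}
(i) \emph{We first treat one plane through $\langle1\rangle$.} Write $\Tr=\Tr_{q/r}$. As $k$ is odd, $\Tr$ is the identity on $\F_r$. Choose $\gamma\in\F_r$ with $\Tr_{r/2}(\gamma)=1$. Then $Q(s,t)=s^2+st+\gamma t^2$ has no nontrivial zero in $\F_r^2$, and $\Tr_{q/2}(\gamma)=1$.

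Choose $a\in\F_q^\times$ with $\Tr(a)=0$, and $b\in\F_q\setminus\langle1,a\rangle$. Then $E=\langle1,a,b\rangle$ is a plane. Replacing $b$ by $b+c$, with $c\in\F_r$, adds $c^2$ to $\Tr(ab+\gamma^2a^2+b^2)$. So we may assume that this trace is zero. For $\lambda\in\F_r^\times$, the identity $\Tr_{q/2}(z)=\Tr_{q/2}(z^2)$ then gives
\begin{multline*}
\Tr_{q/2}\big((\lambda a+1)(\lambda b+\gamma)\big)\\
=\Tr_{r/2}\big(\lambda^2\,\Tr(ab+\gamma^2a^2+b^2)\big)+1=1 .
\end{multline*}
By Lemma~\ref{l:lift}(ii), applied to $\lambda a+1$ and $\lambda b+\gamma$, the conics
$$O_\lambda=\big\{\langle\lambda(as^2+bt^2)+Q(s,t)\rangle:\ (s,t)\ne(0,0)\big\}$$
are liftable.

Every point of $E$ other than $\langle1\rangle$ has the form $\langle as^2+bt^2+c\rangle$ with $s,t,c\in\F_r$, and the ratio $(s:t)$ is determined by the point. If $c=0$, the point lies on the line $\langle a,b\rangle$ and on no $O_\lambda$. If $c\ne0$, it lies on $O_\lambda$ exactly for $\lambda=Q(s,t)/c$. So this line and the $r-1$ conics partition the points of $E$ other than $\langle1\rangle$.

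(ii) \emph{The points outside $E$ can be partitioned into lines.} This is standard \cite{Beut}. Take a chain of $\F_r$-subspaces $E=E_3\subset E_5\subset\cdots\subset E_k=\F_q$ with $\dim E_j=j$. Identify $E_{j+2}$ with $\F_{r^j}\times Y$ and $E_j$ with $\F_{r^j}\times\{0\}$, where $Y$ is a line of $\F_{r^j}$. The lines $\{(\alpha y,y):y\in Y\}$, $\alpha\in\F_{r^j}$, partition the points of $E_{j+2}$ outside $E_j$. They are liftable by Lemma~\ref{l:lift}(i).
\end{proof}

\begin{lemma}\label{l:spread}
The space $V$ has a spread of lines $V_1,\ldots,V_n$ such that $B(V_t,V_t)\subset\F_r$ for all $t$.
\end{lemma}

\begin{proof}
Consider the map $\langle x\rangle\mapsto\langle\nu(x)\rangle$ from the points of $V$ onto the points of $\F_q$. Since $\nu$ permutes $\F_r^\times$, the group $U=\{\varepsilon\in V:\nu(\varepsilon)=1\}$ acts regularly, by multiplication, on each fiber. It also preserves $B$.

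If a liftable set is the image of a line $L$, then $L$ has exactly one point in each of the $r+1$ fibers over this set. So the lines $\varepsilon L$, $\varepsilon\in U$, partition the union of these fibers. By Lemma~\ref{l:part}, only the fiber over $\langle1\rangle$ remains.

For $\omega\in\F_{r^2}$ we have $\omega^q=\omega^r$, because $k$ is odd, and hence $\nu(\omega)\in\F_r$. So the remaining fiber is partitioned into lines of the form $\F_{r^2}x$. On these lines $\nu$, and therefore $B$, takes values in $\F_r$.
\end{proof}

\begin{theorem}\label{th:odd}
Let $p$ be a power of $4$, let $k\ge3$ be odd, and let $n=\frac{p^k-1}{p-1}$. Then $H(n,p)$ contains an $I_\mu$-code for every multiple $\mu$ of $p^{(k+1)/2}$ with $0<\mu<p^k$. If $\mu$ is also a power of $2$, the code can be chosen additive.
\end{theorem}

\begin{proof}
Take the spread of Lemma~\ref{l:spread} and the quotient group $A=\F_q/\F_r$. The map $g(x)=\nu(x)+\F_r$ is additive on each $V_t$. Let $F$ be the restriction of $\hat g$ to $P$. If $\sigma(\bar v)=u\ne0$, then
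$$F(\bar v+\bar e_y+\bar e_{y+u})=\hat g(\bar v)+g(u)+\big(B(y,u)+\F_r\big).$$
The map $y\mapsto B(y,u)$ is additive and onto $\F_q$. So Lemma~\ref{l:bal} applies, with $N/|A|=qr=p^{(k+1)/2}$. If $T$ is a subgroup of $A$, then $F^{-1}(T)$ is additive.
\end{proof}

\begin{remark}
The smallest example is an additive code of size $4^{17}$ in $H(21,4)$, with array $\{63,48,1;1,16,63\}$. A spread that is totally isotropic for just one symplectic form over $\F_r$, as in \cite{BCMP}, gives by the same argument the multiples of $N/r=r^{2k-1}$. Lemma~\ref{l:spread} lowers this step to $r^{k+1}$.
\end{remark}

Proposition~\ref{p:nec} and Theorems~\ref{th:even} and~\ref{th:odd} combine to give the following.

\begin{theorem}\label{th:all}
Let $p$ be a prime power, and let $N=1+n(p-1)$. The set $\M(n,p)$ is nonempty if and only if $p$ is even, $N=p^k$ with $k\ge2$, and $N$ is a square. In this case it consists of even numbers between $p$ and $N-p$, and
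\begin{itemize}
\item[\rm(i)] for even $k$, we have $\M(n,p)\supseteq\{p,2p,\ldots,N-p\}$, with equality if $k=2$ or $p=2$;
\item[\rm(ii)] for odd $k$, it contains all positive multiples of $\sqrt{pN}$ that are less than $N$.
\end{itemize}
\end{theorem}

\section{Automorphism groups of the generalized Kasami codes}\label{s:aut}

Let $p$ be a power of $2$, and let $q=p^m$. The generalized Kasami code $K_q^p$ of \cite{SKS} is the $p$-ary code whose check matrix has the columns $(\xi,\xi\varepsilon)^{\mathrm T}$. Here $\xi$ runs over coset representatives of $\F_p^\times$ in $\F_q^\times$, and $\varepsilon$ over the $(q+1)$-th roots of unity in $V=\F_{q^2}$. The elements $\xi\varepsilon$ represent the one-dimensional $\F_p$-subspaces $V_1,\ldots,V_n$ of $V$. With $\nu$ and $B$ defined by \eqref{eq:norm}, we have $\nu(\xi\varepsilon)=\xi^2$. Squaring the first check equation gives
$$K_q^p=\{\bar c\in P:\ \hat\nu(\bar c)=0\},$$
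where $P$ is the Hamming code.

As in \cite{SKS}, $\AutO(C)$ denotes the group of automorphisms of the Hamming graph that stabilize $C$ and the zero word. Its subgroup $\AutS(C)$ consists of the semilinear ones. The next theorem was proved in \cite{SKS} for $p=2$ and for $p=q$, and conjectured there in general. The use of codewords of weight $3$ follows Gorkunov's treatment of the Hamming code \cite{Gor}.

\begin{theorem}\label{th:aut}
$\AutO(K_q^p)=\AutS(K_q^p)\cong\GGL(2,q)$.
\end{theorem}

\begin{proof}
Write $K=K_q^p$. An automorphism of the Hamming graph permutes the coordinates and the symbols in each coordinate. So the automorphisms fixing the zero word are exactly the maps
$$\pi_g:\ \bar c\mapsto\sum_t\bar e_{g(c_t)},$$
where $g$ is a permutation of $V$ that fixes $0$ and permutes the sets $V_t$. The correspondence $g\mapsto\pi_g$ is an isomorphism.

(i) \emph{If $\pi_g(K)=K$, then $g$ is $\F_q$-semilinear.} As in the proof of Theorem~\ref{th:odd}, Lemma~\ref{l:bal} applies to $F=\hat\nu$ with $A=\F_q$. So $P=K\cup K^{(3)}$ by Lemma~\ref{l:crit}, and $\pi_g(P)=P$.

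If $x$ and $y$ are independent over $\F_p$, then $\bar e_x+\bar e_y+\bar e_{x+y}$ is a word of weight $3$ in $P$, whence $g(x+y)=g(x)+g(y)$. If $x,y\in V_t$, we pick $z\notin V_t$ and find
\begin{align*}
g(x+y)+g(z)&=g(x+y+z)=g(x)+g(y+z)\\
&=g(x)+g(y)+g(z).
\end{align*}
Thus $g$ is additive.

For $\F_p$-independent $x$ and $y$, the word $\bar e_x+\bar e_y+\bar e_{x+y}$ lies in $K$ if and only if $B(x,y)=0$, that is, $x/y\in\F_q$. Hence $g$ permutes the one-dimensional $\F_q$-subspaces of $V$. Being additive, it is a collineation of the affine plane $V\cong\F_q^2$ fixing the origin. By the fundamental theorem of affine geometry (or by additivity alone, if $q=2$), $g\in\GGL(2,q)$.

(ii) \emph{If $g\in\GGL(2,q)$, then $\pi_g\in\AutS(K)$.} Let $\tau$ be the automorphism of $\F_q$ associated with $g$. It preserves $\F_p$, so $g$ permutes the $V_t$, and $\pi_g$ is semilinear and preserves $P$. An alternating form on a two-dimensional space is unique up to a scalar, so $B(g(x),g(y))=\delta B(x,y)^\tau$ for some $\delta\in\F_q^\times$. Therefore the map $x\mapsto\nu(g(x))+\delta\nu(x)^\tau$ is additive. Summing it over the entries of a word $\bar c\in P$ gives $\hat\nu(\pi_g(\bar c))=\delta\hat\nu(\bar c)^\tau$. Hence $\pi_g(K)=K$.
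\end{proof}

\section{Conclusion and open problems}\label{s:concl}

We have determined the Hamming graphs over finite fields that contain an $I_\mu$-code. For every alphabet and length of a generalized Kasami code, we have shown that the least value of $\mu$ is $p$, and that all its multiples below $N$ occur.

These results fall short of a full description of $\M(n,p)$ in two respects. First, we do not know whether $p$ always divides $\mu$; we have proved this only for $k=2$ and for $p=2$. A positive answer would give equality in Theorem~\ref{th:all}(i) for all even $k$. Second, for odd $k$ we only know that the least value of $\mu$ lies between $p$ and $\sqrt{pN}$, or between $\sqrt N$ and $\sqrt{pN}$ if the code is required to be additive. The first case to examine is the array $\{63,60,1;1,4,63\}$ in $H(21,4)$.

\end{document}
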